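\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Persuasion in Veto Bargaining beyond Quadratic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agenda setter designs an experiment about a veto player's ideal point and makes him a proposal. Kim, Kim, and Van Weelden showed that when Vetoer's loss is quadratic, one proposal and a cutoff experiment are optimal. We show that if the second derivative of his loss varies by a factor of at most $\kappa$, then no strategy gains more than $\sqrt\kappa+(\kappa-1)/2$ times as much as the best strategy of this simple form. The constant is best possible for every $\kappa$, and $\kappa=1$ is the quadratic case. For symmetric losses the best constant is asymptotic to $3\ln\kappa$. Among all convex losses, the simple strategy is always exactly optimal if and only if the loss is quadratic or belongs to a one-parameter linear-exponential family.
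\end{abstract}

\section{Introduction}

An interest group that drafts a bill often also commissions the evidence on which the bill will be judged. It can fix the text and commission a study that comes out either for or against it. Alternatively, it can commission a detailed study and fit the text to the findings. The first course is simpler, and it is the only one available when the proposal must precede the evidence. This paper asks how much is lost by taking it.

\citet{KKV}, henceforth KKV, add Bayesian persuasion \citep{KG} to the veto bargaining model of \citet{RR}. Their main result (their Propositions 1 and 2) is that nothing is lost when Vetoer's loss is quadratic. Proposer either reveals nothing or reveals whether Vetoer's ideal point exceeds a cutoff, and she needs only one proposal. The proof relies on Vetoer's decision depending only on his posterior mean. KKV also show that the conclusion can fail under linear loss, using priors with two or three states. This leaves open for which losses the result holds, and how much of it survives for the others.

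We answer both questions for arbitrary bounded priors and concave Proposer utilities. Suppose the curvature of Vetoer's loss varies by a factor of at most $\kappa$. Then Proposer's maximal gain over the status quo is at most
\[
C(\kappa):=\sqrt{\kappa}+\frac{\kappa-1}{2}
\]
times her gain from the best single proposal and cutoff. Since $C(1)=1$, this contains KKV's result. For no $\kappa$ can the constant be lowered. We also identify all convex losses for which the two gains always coincide. Apart from the quadratic, they are the linear-exponential (LINEX) losses of \citet{Varian} that are steeper for policies below the ideal point.

More can be said when the loss is symmetric. The worst-case ratio then grows like $3\ln\kappa$. For the power losses $|x|^r$ it is finite if and only if $r\ge2$. In particular, the advantage of persuading first that KKV found under linear loss can be arbitrarily large in relative terms. Finally, we describe the shape of an optimal experiment for a class of losses that includes linear loss.

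Our paper contributes to the literature on information in veto bargaining \citep{Matthews,KKVW,AKK}. Methodologically, the closest work is \citet{KCW}, who study persuasion with non-linear preferences. They give conditions under which optimal signals pool states in pairs, and under which the pairs are nested. We borrow their splitting perturbation for Proposition \ref{p:exact}, and Proposition \ref{p:shape} adapts their single-dipped and single-peaked patterns to our setting. Those results describe the form of an optimal signal, whereas our main results bound the cost of using a simple one. \citet{DKQ} and \citet{AT} bound the cost of limiting the number of messages, in terms of the numbers of states and messages. Our bounds depend only on curvature. The question is also akin to the comparison of simple and optimal mechanisms in pricing \citep{HR}, and our worst-case priors are built from the equal-revenue distribution familiar from that literature.

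Section \ref{s:model} sets up the model and Section \ref{s:accept} describes which proposals are accepted. Section \ref{s:example} works through an example. Section \ref{s:main} contains the main results, Section \ref{s:sym} treats symmetric losses, and Section \ref{s:end} concludes. Proofs are in Appendix \ref{a:proofs}, except for two worst-case constructions, which are in Appendix \ref{a:tight}.

\section{Model}\label{s:model}

Proposer (she) offers a policy $p\ge0$. Vetoer (he) either accepts it or keeps the status quo $0$, and he accepts when indifferent. His payoff from policy $a$ is $-L(\theta-a)$, where the \emph{loss} $L:\mathbb R\to\mathbb R_+$ is convex and vanishes exactly at $0$. Proposer's ideal policy is $1$. Her gain over the status quo is $u(a)$, where $u(0)=0$ and $u$ is continuous, concave and strictly increasing on $[0,1]$.

Neither player knows Vetoer's ideal point, or type, $\theta$. The common prior $F$ has compact support and gives positive probability to $\theta>0$. We call $F$ \emph{regular} if, as in KKV, it has a continuous and strictly positive density on an interval $[\underline\theta,\overline\theta]$. Proposer may choose any experiment about $\theta$. There are two timings.
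\begin{itemize}
\item Persuasion first: the proposal may depend on the realization of the experiment. Proposer's maximal expected gain is $V$.
\item Proposal first: it may not. Her maximal expected gain is $V_1$.
\end{itemize}
Thus $V\ge V_1>0$. A \emph{cutoff experiment} reveals only whether $\theta$ is above or below some $s$, randomizing at $s$ if $F$ has an atom there. Revealing nothing counts as a cutoff experiment.

We say that $L$ has \emph{curvature ratio at most} $\kappa\ge1$ if it is differentiable and, after multiplication by a positive constant,
\[
y-x\le L'(y)-L'(x)\le\kappa(y-x)\qquad\text{for all }x<y.
\]
We always use this normalization for such losses. The case $\kappa=1$ is quadratic loss.

\section{Vetoer's Acceptance Decision}\label{s:accept}

Vetoer's gain from $p$, and his gain per unit of policy, are
\[
w(p,\theta):=L(\theta)-L(\theta-p),\qquad g(p,\theta):=\frac{w(p,\theta)}{p}=\int_0^1L'(\theta-tp)\,dt .
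\]
For differentiable $L$ we set $g(0,\theta):=L'(\theta)$. By convexity, $g$ is nondecreasing in $\theta$ and nonincreasing in $p$. We say that a belief, or any finite measure $\mu$, \emph{accepts} $p$ if $\int w(p,\theta)\,d\mu\ge0$. It then accepts every smaller proposal. Proposals above $1$ are therefore never needed, and we may set $u(a)=u(1)$ for $a>1$ without changing $V$ or $V_1$. Let $p^*(\mu)$ be the largest proposal in $[0,1]$ that $\mu$ accepts.

An \emph{outcome} is a random pair $(P,\theta)$ with $P\in[0,1]$, $\theta\sim F$ and $\E[w(P,\theta)\mid P]\ge0$. Merging realizations that lead to the same policy shows that $V$ is the maximum of $\E[u(P)]$ over outcomes. Likewise, $V_1$ is the maximum over outcomes in which $P$ takes at most one positive value.\footnote{Both maxima are attained. The constraint says that $\E[\xi(P)w(P,\theta)]\ge0$ for every continuous $\xi\ge0$, so it is preserved under weak limits.} Write $|\nu|$ for the total mass of a measure $\nu$. The highest probability with which $p$ can be passed is
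\[
Q(p):=\max\{|\nu| : 0\le\nu\le F,\ \nu\text{ accepts }p\}.
\]

\begin{lemma}\label{l:basic}
(i) $V_1=\max_{p>0}u(p)Q(p)$, and a cutoff experiment attains it. (ii) Every outcome satisfies $\Pr(P\ge p)\le Q(p)$. (iii) If $p>0$ and $g(p,s)<0$, then
\[
Q(p)\le\int\Big(1-\frac{g(p,\theta)}{g(p,s)}\Big)^+dF(\theta).
\]
\end{lemma}

By part (i), $V/V_1$ measures both the value of persuading first and the cost of being restricted to one proposal and a cutoff.

\section{Illustration: Value of Timing}\label{s:example}

Let $u(a)=2a-a^2$ and let $F$ be uniform on $[-1,1]$. This is an instance of KKV's leading example.

\paragraph{Quadratic loss.} KKV show that Proposer should reveal whether $\theta\ge-1/3$ and propose $2/3$. Hence $V=V_1=16/27$.

\paragraph{Linear loss, proposal first.} If $L(x)=|x|$, then $g(p,\theta)=2\min\{\theta^+,p\}/p-1$, which gives $Q(p)=1-p/2$. The same cutoff and proposal are optimal, and again $V_1=16/27$.

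\paragraph{Linear loss, persuasion first.} Now let Proposer reveal $|\theta|$, hide its sign, and propose $|\theta|$. Vetoer is indifferent and accepts, so she gains $\int_0^1u=2/3$. This is optimal. Indeed, if a belief $\mu$ accepts $p>0$, then
\[
u(p)\le\frac{2u(p)}{p}\int\min\{\theta^+,p\}\,d\mu\le2\int u(\theta^+)\,d\mu ,
\]
so $V\le2\E[u(\theta^+)]=2/3$. Thus $V/V_1=9/8$.

\section{Main Characterization}\label{s:main}

\subsection{Proposal First vs Persuasion First}

\begin{proposition}\label{p:main}
If $L$ has curvature ratio at most $\kappa$, then for every prior and every Proposer utility,
\[
V\le C(\kappa)\,V_1,\qquad C(\kappa)=\sqrt\kappa+\frac{\kappa-1}{2}.
\]
The constant is best possible. For every $\kappa\ge1$ and every $u$ with $u'(0)<\infty$, the supremum of $V/V_1$ over such losses and regular priors equals $C(\kappa)$.
\end{proposition}

For example, if curvature varies by ten percent, one proposal and a cutoff secure at least 91 percent of the maximal gain.

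To see where the constant comes from, take $u(a)=a$ and $\theta\ge0$. High types supply a budget of support, which Proposer spends on carrying low types along. Suppose that the lowest average curvature that type $0$ faces, over proposals up to $p$, is $\rho$. This has two consequences. First, the budget spent on proposals above $p$ is at most $\rho V_1/2$. Otherwise Proposer could beat $V_1$ by spending it all on the single proposal at which the curvature is $\rho$. Second, a unit of budget spent on $p$ yields a gain of at most $1+\rho^{-1/2}$. A large budget is therefore compatible only with a low yield, and adding up gives
\begin{equation}\label{e:integral}
\frac{V}{V_1}\le\int_0^\kappa\frac{1+\max\{x,1\}^{-1/2}}{2}\,dx=C(\kappa).
\end{equation}
The proof handles negative types and concave $u$ by replacing type $0$ with a suitably chosen cutoff type.

\subsection{Exact Equivalence}

The next result assumes neither smoothness nor bounded curvature.

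\begin{proposition}\label{p:exact}
For any loss $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] $V=V_1$ for every prior and every $u$.
\item[(ii)] For every regular prior and every $u$, it is optimal under persuasion first either to reveal nothing or to use a cutoff $s_*\le0$.
\item[(iii)] $L$ is a positive multiple of $x^2$, or of $e^{\gamma x}-1-\gamma x$ for some $\gamma>0$.
\end{enumerate}
\end{proposition}

Statement (ii) is KKV's conclusion. It therefore extends to a family of asymmetric losses with unbounded curvature ratio, but to no symmetric loss other than the quadratic.

The reason is as follows. Take two beliefs that leave Vetoer just willing to accept the same proposal. If good news raises the acceptable proposal faster at one belief than at the other, Proposer gains by separating them and steering the good news toward the more responsive one. Equal responsiveness at all such beliefs forces $L''$ to be constant or exponential. Acceptance then depends on a single moment, and the acceptable proposal is concave in that moment exactly when $L''$ is nondecreasing.

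\subsection{Discussion of Assumptions}

If the prior is supported in $[\underline\theta,\overline\theta]$, the curvature bound in Proposition \ref{p:main} is needed only on $[\min\{\underline\theta-1,0\},\overline\theta]$, because $L$ can be redefined elsewhere. The proposition thus applies to every loss with a continuous and positive second derivative.

Under persuasion first, a binary experiment could lead to two positive proposals. Allowing this does not improve the constant. To see why, add a unit mass at $-M$ to a given prior, and let $M$ be large.\footnote{Both values are proportional to the total mass of $F$. Here and in later examples we therefore leave priors unnormalized.} The new prior accepts no positive proposal, so one of the two realizations must lead to the status quo. The addition does not lower $V$. It raises $V_1$ by $O(1/M)$, because an accepting measure has mass $O(1/M)$ at $-M$ and still accepts when that mass is removed. Hence $C(\kappa)$ is also the exact worst-case ratio between optimal and binary experiments.

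\section{Vetoer Symmetric Loss}\label{s:sym}

Throughout this section $L(x)=L(-x)$.

\subsection{Bounded Curvature}

\begin{proposition}\label{p:sym}
If $L$ is symmetric with curvature ratio at most $\kappa$, then $V\le3(1+\ln\kappa)V_1$. The supremum of $V/V_1$ over such losses, all priors and all $u$ is $(3+o(1))\ln\kappa$ as $\kappa\to\infty$.
\end{proposition}

Under symmetry, high curvature that makes low types costly to carry also makes high types strong supporters. The yield of a unit of budget then falls from $1+\rho^{-1/2}$ to about $4/\rho$, which accounts for $2\ln\kappa$. The remaining $\ln\kappa$ comes from tailoring small proposals to negative types.

\subsection{Power Loss}

The curvature ratio of $|x|^r$ is infinite for $r\neq2$. The two sides of the quadratic case nevertheless behave very differently.

\begin{proposition}\label{p:power}
Let $L(x)=|x|^r$. The supremum of $V/V_1$ over all priors and all $u$ is infinite if $1\le r<2$, equal to $1$ if $r=2$, and finite but larger than $1$ if $r>2$.
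\end{proposition}

When $r<2$, a type's support for a given proposal grows less than proportionally with $\theta$, whereas the proposal he would accept on his own is $2\theta$. A single proposal then wastes most of the value of the types far above it.

\subsection{Optimal Persuasion}

We say that $L$ has \emph{log-concave curvature} if it is a multiple of $|x|$ or if $L'$ is the integral of a log-concave function. Examples include the Huber loss and $\ln\cosh x$. It has \emph{log-convex curvature} if $L'$ is the integral of a positive log-convex function, as for $\cosh x-1$.

\begin{proposition}\label{p:shape}
Let $L$ be symmetric with log-concave curvature, and let $F$ be atomless. There are numbers $s_*\le0\le m$ and an optimal persuasion-first outcome of the form $P=a(\theta)$ such that $a$ is zero below $s_*$, nonincreasing on $(s_*,m)$, and nondecreasing above $m$. With log-convex curvature the same holds, except that $a$ is nondecreasing on $(s_*,m)$ and nonincreasing above $m$.
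\end{proposition}

KKV's cutoff thus survives. Above it, the policy is valley-shaped under log-concave curvature, as in Section \ref{s:example}, and hump-shaped under log-convex curvature. Quadratic loss is the only symmetric loss in both classes, and there the policy can be taken to be flat.

\section{Conclusion}\label{s:end}

We have identified the losses for which one proposal and a cutoff are always optimal, and the exact worst-case cost of this strategy at every curvature ratio. For symmetric losses we have determined the best constant only asymptotically. Its value at a fixed $\kappa>1$, and the best constant for $|x|^r$ with $r>2$, remain open.

\appendix
\section{Proofs}\label{a:proofs}

We write $\E[X;A]$ for $\E[X\mathbf 1_A]$ and $\Delta_x$ for the point mass at $x$.

\begin{proof}[Proof of Lemma \ref{l:basic}]
(i) The formula restates the definitions. Since $g$ is nondecreasing in $\theta$, an accepting $\nu$ can be replaced by the upper tail of $F$ with the same mass. (ii) Every posterior that accepts some $P\ge p$ accepts $p$, and so does their mixture. (iii) If $\nu$ accepts $p$, then $|\nu|\le\int(1-g(p,\theta)/g(p,s))\,d\nu$.
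\end{proof}

\paragraph{Reduction to regular priors.} Given $F$, let $F_n$ put weight $1-1/n$ on the law of $\theta+\xi_n$, where $\xi_n\in[0,1/n]$ is independent noise with a density continuous on $\mathbb R$. Let it put the remaining weight uniformly on a fixed large interval. Then $F_n$ is regular. Raising types preserves acceptance, so each of the two values under $F_n$ is at least $1-1/n$ times its value under $F$. Conversely, weak limits of outcomes for $F_n$ are outcomes for $F$, and having at most one positive policy is preserved in the limit. Hence both values converge. Any bound on $V/V_1$ for regular priors therefore holds for all priors.

\paragraph{Cutoff proposals.} Let $F$ be regular and $L$ differentiable and strictly convex. For $s<\overline\theta$, the function $p\mapsto\E[g(p,\theta);\theta\ge s]$ is strictly decreasing on $[0,\infty)$ and eventually negative. Let $q(s)$ be its zero, or $0$ if it has none. Then $q(\cdot)$ is continuous and $g(q(s),s)<0$. If $q(s)>0$, Lemma \ref{l:basic}(iii) holds with equality:
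\begin{equation}\label{e:cut}
Q(q(s))=1-F(s)=\int\Big(1-\frac{g(q(s),\theta)}{g(q(s),s)}\Big)^+dF .
\end{equation}

\begin{proof}[Proof of the upper bound in Proposition \ref{p:main}]
Take $F$ regular and scale $u$ so that $V_1=1$. We may assume that $F$ does not accept $1$, since otherwise $V=V_1$. Fix an optimal outcome $(P,\theta)$. The curvature bounds imply that $g$ is $\kappa$-Lipschitz in $\theta$ and that
\begin{equation}\label{e:slope}
\tfrac12(q-p)\le g(p,\theta)-g(q,\theta)\le\tfrac\kappa2(q-p)\qquad(0\le p\le q).
\end{equation}

\emph{Step 1: the reference type.} Let $z(s):=-\frac2\kappa g(q(s),s)>0$. Consider the following subsets of $(-\infty,\overline\theta)$:
\[
\{s: u(q(s))<z(s)\,u'_+(q(s))\},\qquad \{s: q(s)>0,\ u(q(s))>z(s)\,u'_-(q(s))\}.
\]
They are disjoint. They are open because $u'_+$ is lower and $u'_-$ is upper semicontinuous. The first contains every $s$ with $q(s)=0$. It also contains all very negative $s$, where $q(s)$ is a constant below $1$ and $z(s)$ is large. The second contains all $s$ near $\overline\theta$, where $q(s)\ge s>0$ and $z(s)\le2(\overline\theta-s)$. By connectedness some $s$ lies in neither set. Fix it, and put
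\[
q_*:=q(s)>0,\qquad z:=z(s),\qquad \tau:=z-q_*.
\]
The positive number $u(q_*)/z$ is a supergradient of $u$ at $q_*$. Hence $q_*\le1$ and $u(p)\le u(q_*)(\tau+p)/z$ for all $p\ge0$. Taking $p=0$ gives $\tau\ge0$. The function
\[
e(p):=\frac{u(p)}{\tau+p}\qquad(p>0)
\]
is quasiconcave and maximized at $q_*$, so it is nonincreasing above $q_*$.

Define
\[
c(q):=-g(q,s),\qquad k(q,\theta):=\big(g(q,\theta)+c(q)\big)^+,
\]
\[
J(p):=[q_*,\max\{p,q_*\}],\qquad \rho(p):=\min_{q\in J(p)}\frac{2c(q)}{\tau+q}.
\]
We have $c(q_*)=\frac\kappa2(\tau+q_*)$. By \eqref{e:slope}, $c(q)\ge\frac\kappa2(\tau+q)$ for $q\le q_*$ and $c(q)\ge\frac12(\tau+q)$ for $q\ge q_*$. Consequently
\begin{equation}\label{e:rho}
1\le\rho(p)\le\kappa,\qquad c(q)\ge\tfrac12\rho(p)(\tau+q)\quad\text{for all }0\le q\le p .
\end{equation}

\emph{Step 2: the budget.} We claim that
\begin{equation}\label{e:budget}
\E[k(q_*,\theta)]\le\frac{c(q_*)}{u(q_*)},\qquad \E[k(q,\theta);P\ge q]\le\frac{c(q)}{u(q)}\quad(q\ge q_*).
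\end{equation}
The first inequality follows from \eqref{e:cut} and $u(q_*)Q(q_*)\le1$, and it implies the second at $q=q_*$. For $q>q_*$, let $\nu$ be the upper tail of $F$ with mass $Q(q)$. Since $g$ is strictly decreasing in $p$, we have $Q(q)<1-F(s)$. Thus $\nu$ is carried by $\{\theta\ge s\}$, where $k=g+c$. Moreover $\int g(q,\theta)\,d\nu=0$, as otherwise $\nu$ could be enlarged. Now $k(q,\cdot)$ is nonnegative and nondecreasing, and $\Pr(P\ge q)\le Q(q)$. Therefore
\[
\E[k(q,\theta);P\ge q]\le\int k(q,\theta)\,d\nu=c(q)Q(q)\le c(q)/u(q).
\]

\emph{Step 3: the yield.} Let a belief $\mu$ accept $p\in(0,1]$, and write $\rho=\rho(p)$. We claim that
\begin{equation}\label{e:yield}
\tau+p\le(1+\rho^{-1/2})\int k(q,\theta)\,d\mu\qquad\text{for all }q\in J(p).
\end{equation}
If $p<q_*$, then $\rho=\kappa$, and \eqref{e:slope} gives
\begin{equation}\label{e:small}
\int k(q_*,\theta)\,d\mu\ge c(q_*)-\tfrac\kappa2(q_*-p)=\tfrac\kappa2(\tau+p).
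\end{equation}
This suffices because $\kappa+\sqrt\kappa\ge2$.

Now let $p\ge q_*$. Put $\sigma:=c(0)=-L'(s)$ and $R(x):=L(s+x)-L(s)+\sigma x-x^2/2$. The function $R$ is convex with $R(0)=R'(0)=0$. Hence $R_+(x):=R(x^+)$ and $R_-(x):=R(-x^+)$ are convex and nondecreasing. With $y:=(\theta-s)^+$,
\begin{align*}
g(q,s+y)&=-\sigma-\frac q2+y+\frac{R_+(y)-R_+(y-q)}{q}-\frac{R_-(q-y)}{q},\\
c(q)&=\sigma+\frac q2+\frac{R_-(q)}{q}.
\end{align*}
The sum of these two expressions is $k(q,\theta)$. For $q\le p$, convexity of $R_+$ and monotonicity of $R_-$ therefore give
\[
\int k(q,\theta)\,d\mu\ \ge\ b:=\int\Big(y+\frac{R_+(y)-R_+(y-p)}{p}\Big)d\mu\ \ge\ \int y\,d\mu .
\]
Put $d:=p-b$. It remains to show that $b\ge\sqrt\rho\,(\tau+d)$, since then $\tau+p=b+\tau+d\le(1+\rho^{-1/2})b$.

As $s+y\ge\theta$, we have $\int g(p,s+y)\,d\mu\ge0$. By Jensen's inequality, $\int R_-(p-y)\,d\mu\ge R_-(d)$. Hence
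\begin{equation}\label{e:b}
b\ge\sigma+\frac p2+\frac{R_-(d)}{p}.
\end{equation}
Dropping the last term and using \eqref{e:rho} at $q=0$ yields $b\ge2\sigma+d\ge\rho\tau+d$. If $d\le0$, this is at least $\sqrt\rho\,(\tau+d)$, as required. If $d>0$, substitute $R_-(d)=d\,c(d)-\sigma d-d^2/2$ into \eqref{e:b} and multiply by $2p=2(b+d)$. Using \eqref{e:rho} and then $b\ge\tau+d$, we obtain
\[
b^2\ge2\sigma b+2d\,c(d)\ge\rho\tau b+\rho d(\tau+d)\ge\rho(\tau+d)^2 .
\]
This proves \eqref{e:yield}.

\emph{Step 4: adding up.} Let $h$ be positive and nonincreasing on $[0,\kappa]$, and let $v\ge0$ be bounded and measurable. Suppose that whenever a belief $\mu$ accepts $p\in(0,1]$,
\begin{equation}\label{e:hyp}
v(p)\le2h(\rho(p))\int k(q,\theta)\,d\mu\qquad\text{for all }q\in J(p).
\end{equation}
We show that
\begin{equation}\label{e:sum}
\E[e(P)v(P);P>0]\le\int_0^\kappa h(x)\,dx.
\end{equation}
Define a measure on $(0,1]$ by $\Sigma(A):=\E[e(P)v(P)/h(\rho(P));P\in A]$, and let $S(p):=\Sigma([p,1])$. Fix $p$, and let $q\in J(p)$ attain $\rho(p)$. On $\{P\ge p\}$ we have $q\in J(P)$ and $e(P)\le e(q)$. Apply \eqref{e:hyp} to the law of $\theta$ given $P$, and then \eqref{e:budget}, using its first inequality if $p<q_*$. This gives
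\[
S(p)\le2e(q)\,\E[k(q,\theta);P\ge p]\le\frac{2e(q)c(q)}{u(q)}=\rho(p).
\]
Also, $\Sigma\{p:S(p)\le x\}\le x$ for all $x\ge0$, by the definition of $S$. Since $h$ is nonincreasing,
\[
\E[e(P)v(P);P>0]=\int h(\rho)\,d\Sigma\le\int h(S)\,d\Sigma\le\int_0^\kappa h(x)\,dx .
\]

Finally, take $v(p)=\tau+p$ and $h(x)=\frac12(1+\max\{x,1\}^{-1/2})$. Then \eqref{e:hyp} is \eqref{e:yield}. The left side of \eqref{e:sum} is $V$, and the right side is $1+\frac{\kappa-1}{2}+(\sqrt\kappa-1)=C(\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exact}]
\emph{(i)$\Leftrightarrow$(ii).} Under (i), the cutoff outcome of Lemma \ref{l:basic}(i) is optimal under persuasion first. It cannot leave a positive mass of positive types at the status quo, because these types could be revealed and offered positive policies. This gives (ii). Conversely, the experiments in (ii) lead to at most one positive policy. So $V=V_1$ for regular priors, and hence for all priors.

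\emph{(iii)$\Rightarrow$(i).} For $L(x)=e^{\gamma x}-1-\gamma x$ with $\gamma\ne0$, a belief accepts $p>0$ if and only if $\int\psi\,d\mu\ge\chi(p)$, where
\[
\psi(\theta)=\frac{e^{\gamma\theta}}{\gamma},\qquad\chi(p)=\frac{p}{1-e^{-\gamma p}}.
\]
The function $x/(1-e^{-x})$ is strictly increasing and strictly convex. So $\chi$ is strictly increasing, convex if $\gamma>0$, and strictly concave if $\gamma<0$. For quadratic loss take $\psi(\theta)=\theta$ and $\chi(p)=p/2$. Under (iii), an optimal outcome satisfies
\[
\E[\psi(\theta)\mid P>0]\ge\E[\chi(P)\mid P>0]\ge\chi(\E[P\mid P>0]).
\]
All positive policies can thus be replaced by their mean, which does not hurt Proposer since $u$ is concave. This is KKV's pooling argument.

\emph{(i)$\Rightarrow$(iii).} For a finitely supported belief $\mu$, let $W_\mu(a):=\int w(a,\theta)\,d\mu$, a concave function of $a$. Call $\mu$ \emph{tight at} $p\in(0,1)$ if $W_\mu(p)=0$ and $W_\mu>0$ on $(0,p)$. In that case $p^*(\mu)=p$, and the right derivative of $W_\mu$ at $p$ is a negative number
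\[
-D(\mu)=\int L'_-(\theta-p)\,d\mu .
\]
We first show that if $\mu$ is tight and $\mu=t\mu'+(1-t)\mu''$, with $p^*(\mu'),p^*(\mu'')>0$, then
\begin{equation}\label{e:conc}
p^*(\mu)\ge t\,p^*(\mu')+(1-t)\,p^*(\mu'').
\end{equation}
Take $\mu$ as the prior. Let $M$ be the maximum of $|w|$ on $[0,1]\times\supp\mu$, and let $\varepsilon:=D(\mu)/M$. If $\nu\le\mu$ accepts $q\in(p,1]$, then $-M(1-|\nu|)\le W_\mu(q)\le-D(\mu)(q-p)$. Thus $Q(q)\le1-\varepsilon(q-p)$. Let $u(a)=\min\{a/\delta,1\}+\varepsilon a$, with $\delta>0$ smaller than the three proposals in \eqref{e:conc}. Since $u(p)\ge1$, we get $u(q)Q(q)\le u(p)$ for all $q$. By (i), $V=V_1=u(p)$. Comparing this with the experiment that induces $\mu'$ and $\mu''$ gives \eqref{e:conc}.

Fix $p\in(0,1)$ and a finite set $T\supseteq\{0,p/2,p\}$. Let $\mathcal M$ be the set of beliefs with support $T$ and $W_\mu(p)=0$. It is nonempty because $w(p,0)<0<w(p,p)$. Its members are tight because $w(\cdot,p/2)$ is not affine on $[0,p]$. Let $Z:=\Delta_p-\Delta_0$ and $\omega:=w(p,p)-w(p,0)>0$. For $\mu\in\mathcal M$ and small $\eta>0$, the belief $\mu+\eta Z$ is tight at
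\[
p+\eta\,\omega/D(\mu)+o(\eta).
\]
Given $\mu,\mu'\in\mathcal M$, write $\mu=t\mu'+(1-t)\mu''$ with $\mu''\in\mathcal M$ and $t>0$ small. Apply \eqref{e:conc} to
\[
\mu+\eta Z=t\big(\mu'+(\eta/t)Z\big)+(1-t)\mu''
\]
and let $\eta\downarrow0$. This gives $D(\mu)\le D(\mu')$. By symmetry, the linear functional $D$ is constant on $\mathcal M$. It follows that, on $T$, the function $L'_-(\theta-p)$ is a linear combination of $w(p,\theta)$ and $1$. The coefficients are determined by the values at $\theta=0$ and $\theta=p$, so they do not depend on $T$. Hence
\[
L'_-(x)=\alpha(p)\,[L(x+p)-L(x)]+\beta(p)\qquad(x\in\mathbb R,\ 0<p<1).
\]
The right side is continuous in $x$, so $L$ is $C^1$, and by iteration $C^\infty$. Since $L$ is not affine, $\alpha(p)\ne0$. Thus $L'(x+p)-L'(x)=L''(x)/\alpha(p)$. Fixing $x_0$ with $L''(x_0)>0$, we get
\[
L'(x+p)-L'(x)=\frac{L''(x)}{L''(x_0)}\,[L'(x_0+p)-L'(x_0)].
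\]
Differentiate twice in $p$ and let $p\downarrow0$ to obtain $L'''=\gamma L''$ for a constant $\gamma$. As $L(0)=L'(0)=0$, the loss is a positive multiple of $x^2$ or of $e^{\gamma x}-1-\gamma x$.

Finally, suppose $\gamma<0$. Choose types with $w(1/3,\theta_1)=w(2/3,\theta_2)=0$. Their equal mixture is tight at the $p$ that solves $\chi(p)=\frac12\chi(1/3)+\frac12\chi(2/3)$. Strict concavity of $\chi$ gives $p<1/2$, contradicting \eqref{e:conc}.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{p:sym}]
For $\kappa<2$ the bound follows from $C(\kappa)<2$. Let $\kappa\ge2$, and keep the notation of the proof of Proposition \ref{p:main}. Since $\sigma\ge0$, we have $s=-N$ with $0\le N\le\sigma\le c(q_*)=\kappa z/2$.

Fix $p\ge q_*$ and $\rho=\rho(p)$. By symmetry and \eqref{e:rho}, $L(N+q)\ge q\,c(q)\ge\rho q^2/2$ for $0\le q\le p$. Hence
\begin{equation}\label{e:L}
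L(x)\ge\tfrac\rho2\,x(x-2N)\qquad(0\le x\le p).
\end{equation}
For $0<q\le p$ and $\theta\ge0$, let $k_0:=g(q,\theta)-g(q,0)=g(q,\theta)+L(q)/q$. We claim that
\begin{equation}\label{e:point}
k_0-\tfrac12g(p,\theta)\ge\tfrac\rho4(p-6N).
\end{equation}
If $\theta\ge p$, then $k_0\ge g(p,\theta)\ge L(p)/p$, and \eqref{e:L} gives the claim. If $q\le\theta<p$, then $k_0\ge L(\theta)/\theta$. If $\theta<q$, then $L(q-\theta)\le(1-\theta/q)L(q)$ gives $k_0\ge L(\theta)/q+\theta L(q)/q^2$. In both of the last two cases, \eqref{e:L} yields
\[
k_0-\frac{L(\theta)}{2p}\ge\frac\rho2\Big(\theta-\frac{\theta^2}{2p}-2N\Big),\qquad
\frac{L(p-\theta)}{2p}\ge\frac\rho2\Big(\frac{(p-\theta)^2}{2p}-N\Big).
\]
Adding these inequalities proves \eqref{e:point}.

Since $s\le0$, we have $k(q,\theta)\ge g(q,\theta^+)-g(q,0)$ for every $\theta$. If $\mu$ accepts $p$, then $\int g(p,\theta^+)\,d\mu\ge0$. So \eqref{e:point} gives $\int k(q,\theta)\,d\mu\ge\frac\rho4(p-6N)$. Together with \eqref{e:yield} and \eqref{e:small}, this shows that \eqref{e:hyp} holds for
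\[
h(x)=\frac{2}{\max\{x,2\}},\qquad v(p)=\begin{cases}\tau+p&\text{if }p<q_*,\\(p-6N)^+&\text{if }p\ge q_*.\end{cases}
\]
By \eqref{e:sum}, $\E[e(P)v(P);P>0]\le2+2\ln(\kappa/2)$.

The remainder $u(P)-e(P)v(P)$ vanishes for $0<P<q_*$. For $P\ge q_*$ it is at most $u(P)$, and also at most $e(q_*)(\tau+6N)\le4\kappa u(q_*)$. Lemma \ref{l:basic} gives $\Pr(u(P)\ge t)\le1/t$. The expected remainder is therefore at most
\[
u(q_*)\Pr(P\ge q_*)+\int_{u(q_*)}^{4\kappa u(q_*)}\frac{dt}{t}\le1+\ln(4\kappa).
\]
The two bounds add up to $3+3\ln\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:power}]
By Proposition \ref{p:exact}, the supremum equals $1$ exactly when $r=2$. Note that $g(p,\theta)=p^{r-1}g(1,\theta/p)$. For $s\in\{-1,1/4\}$ let $H_s(t):=(1-g(1,t)/g(1,s))^+$. This function vanishes for $t\le s$ and is of order $t^{r-1}$ as $t\to\infty$. By Lemma \ref{l:basic}(iii), $Q(p)\le\int H_{1/4}(\theta/p)\,dF$.

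Let $r<2$. Take $u(a)=a$ and $dF=\theta^{-2}d\theta$ on $[\varepsilon,1/2]$. Then
\[
pQ(p)\le\int_{1/4}^\infty H_{1/4}(t)\,t^{-2}dt<\infty
\]
uniformly in $\varepsilon$, while full disclosure yields $2\ln(1/(2\varepsilon))\to\infty$.

Let $r>2$ and let $F$ be regular. There is a constant $K$, depending only on $r$, such that
\[
\big(1+L'(t)/L'(1)\big)^+\le KH_{-1}(t),\qquad H_{1/4}(t)\le K(t^+)^{r-1}\le K^2H_{-1}(t).
\]
For the first inequality, both sides are positive exactly when $t>-1$, have positive finite right derivatives at $-1$, and grow at the same rate. The others follow by comparing supports and growth rates. Since $q(\cdot)$ is continuous, positive at $0$ and constant for very negative $s$, there is $s<0$ with $q(s)=-s=:q_0$. By \eqref{e:cut}, $Q(q_0)=\int H_{-1}(\theta/q_0)\,dF$.

A measure $\nu$ that accepts a positive proposal has $\int L'\,d\nu\ge0$, and so $|\nu|\le\int(1+L'(\theta)/L'(q_0))^+d\nu$. Thus $Q(p)\le KQ(q_0)$ for all $p>0$. The bound through $H_{1/4}$ gives $Q(p)\le K^2(q_0/p)^{r-1}Q(q_0)$. Since $u'\le u(q_0)/q_0$ above $q_0$,
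\[
V\le\int_0^1u'(p)Q(p)\,dp\le\Big(K+\frac{K^2}{r-2}\Big)u(q_0)Q(q_0)\le\Big(K+\frac{K^2}{r-2}\Big)V_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:shape}]
\emph{Step 1: prices.} Suppose first that $F$ has finite support $T$, that $u$ is strictly concave on $[0,1]$, and that $L''$ is positive and either strictly log-concave or strictly log-convex. We establish the stated shape for the support of $(P,\theta)$. If $F$ accepts $1$, then $P=1$ will do, so assume that it does not.

The value $V$ is concave in the prior. A supporting hyperplane at $F$ gives $\phi:T\to\mathbb R$ with $\int\phi\,dF=V$ and $\int\phi\,d\mu\ge u(p^*(\mu))$ for all beliefs $\mu$ on $T$. In particular, $\phi(\theta)\ge u(2\theta^+)$. By Carath\'eodory's theorem, some optimal outcome uses finitely many policies $p$. The corresponding posteriors $\mu_p$ satisfy $\int\phi\,d\mu_p=u(p)$.

For each positive policy $p$ that is used, linear programming duality gives $\lambda_p\ge0$ with
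\[
\Gamma_p(\theta):=u(p)+\lambda_pw(p,\theta)\le\phi(\theta)\qquad(\theta\in T).
\]
We can take $\lambda_p>0$. If $\lambda_1=0$, then $V\ge u(1)$, which we have excluded. If $p<1$ and $\lambda_p=0$ works, then so does a small positive value, because $w(p,\theta)>0$ only for $\theta>p/2$, where $\phi(\theta)>u(p)$. Integrating against $\mu_p$ shows that $\Gamma_p=\phi$ on $\supp\mu_p$ and that $\int w(p,\theta)\,d\mu_p=0$. Hence the convex hull $I_p$ of $\supp\mu_p$ contains $p/2$. Note also that $\Gamma_p(p/2)=u(p)$.

Let $s_*$ be the smaller of $0$ and the lowest type that ever receives a positive policy. Types below $s_*$ receive $0$. Types above $s_*$ have $\phi>0$, because each $\Gamma_p$ is strictly increasing and $\phi(\theta)\ge u(2\theta^+)$. They therefore never receive $0$.

\emph{Step 2: the shape.} Let $p<q$ be positive policies that are used. The ratio $\Gamma_q'(\theta)/\Gamma_p'(\theta)$ is a positive multiple of
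\[
1+\frac{\int_p^qL''(\theta-t)/L''(\theta-p)\,dt}{\int_0^pL''(\theta-t)/L''(\theta-p)\,dt}.
\]
Under strict log-concavity, the numerator strictly increases in $\theta$ and the denominator strictly decreases. So $\Gamma_q-\Gamma_p$ is strictly quasiconvex. It is nonpositive on $\supp\mu_p$ and nonnegative on $\supp\mu_q$. It follows that $\supp\mu_q$ avoids the interior of $I_p$, and that $\Gamma_q(p/2)\le u(p)$.

Next, $L''$ is decreasing in $|x|$, so $\Gamma_q$ is convex on $(-\infty,q/2]$. Thus $\Gamma_q(\theta)-u(2\theta)$ is strictly convex on $[p/2,q/2]$ and nonpositive at both ends. It is then negative in between, so $\supp\mu_q$ avoids $(p/2,q/2)$.

Let $m$ be half the smallest positive policy used. Take $\theta\in\supp\mu_p$ and $\theta'\in\supp\mu_q$. If $\theta<\theta'<m$, then $\theta<\theta'<p/2$. If $m<\theta'<\theta$, then the previous paragraph, applied with the smallest positive policy, gives $p/2<q/2\le\theta'<\theta$. In either case $\theta'$ is interior to $I_p$, a contradiction. This is the required monotonicity.

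Under strict log-convexity, $\Gamma_p-\Gamma_q$ is strictly quasiconvex and $\Gamma_p$ is convex on $[p/2,\infty)$. The same reasoning shows that $\supp\mu_p$ avoids both the interior of $I_q$ and $(p/2,q/2)$. Let $m$ be half the largest policy used. If $\theta'<\theta<m$, then $\theta'<\theta\le p/2<q/2$. If $m<\theta<\theta'$, then $q/2<\theta<\theta'$. In either case $\theta$ is interior to $I_q$, again a contradiction.

\emph{Step 3: approximation.} Let $u_n(a):=u(a)+(2a-a^2)/n$ on $[0,1]$. In the log-concave case, obtain $L_n''$ by convolving the measure $L''$ with a centered Gaussian density of variance $1/n$ and multiplying by $e^{-x^2/n}$. This is strictly log-concave, since convolution preserves log-concavity. In the log-convex case let $L_n'':=L''e^{x^2/n}$. With $L_n(0)=L_n'(0)=0$, we have $L_n\to L$ locally uniformly.

Choose positive $\eta_n\to0$ such that $|w_n-w|\le\eta_n^2$ on the relevant compact set. Define $\theta_n$ by rounding $\theta$ up to a multiple of $1/n$ and then, independently with probability $\eta_n$, replacing it by $1$. For an optimal outcome $(P,\theta)$ of the original problem,
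\[
\E[w_n(P,\theta_n)\mid P]\ge\eta_nw(P,1)-\eta_n^2\ge\eta_n\big(PL(1)-\eta_n\big).
\]
So all policies above $\eta_n/L(1)$ remain acceptable, and the values of the approximating problems have lower limit at least $V$.

Take the optimal outcomes from Steps 1 and 2, and a subsequence along which their laws and their thresholds $s_*$ and $m$ converge. The limit law is an outcome of the original problem with value at least $V$, so it is optimal. Every point of its support is a limit of points in the approximating supports. Its support thus has $P=0$ below $s_*$ and is monotone on each of the two intervals. A monotone set assigns more than one policy to at most countably many types. Since $F$ is atomless, $P=a(\theta)$ almost surely, with $a$ as stated.
\end{proof}

\section{Examples: Tightness of the Bounds}\label{a:tight}

Both examples use the following observation. If $L$ has curvature ratio at most $\kappa$ and $\nu$ accepts $q>0$, then
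\begin{equation}\label{e:test}
|\nu|\,\frac{L(-q)}{q}\le\int\big(g(q,\theta)-g(q,0)\big)\,d\nu\le\int\min\Big\{\kappa\theta^+,\ L'(\theta)+\frac{\kappa q}{2}\Big\}\,d\nu .
\end{equation}

\begin{proof}[Proof of tightness in Proposition \ref{p:main}]
Normalize $u'(0)=1$, so that $u(a)\le a$. For small $\delta>0$ define
\[
\rho_\delta(x):=\max\big\{1,\min\{\kappa,\,2\delta\ln(\delta/x)\}\big\}\qquad(x>0).
\]
Let $L(0)=L'(0)=0$, with $L''(x)=1$ and $L''(-x)=\rho_\delta(x)$ for $x>0$. Let
\[
dF=\delta\,\theta^{-2}d\theta\quad\text{on }[\delta e^{-\kappa/(2\delta)},\,\delta].
\]
Then $\int_{\theta\ge q}\theta\,dF\le\rho_\delta(q)/2$ for all $q>0$. For $t\in(0,1]$ we have $0\le\rho_\delta(tx)-\rho_\delta(x)\le2\delta\ln(1/t)$. Since $L(-x)=x^2\int_0^1(1-t)\rho_\delta(tx)\,dt$, it follows that
\[
\rho_\delta(x)\,x^2/2\le L(-x)\le(\rho_\delta(x)+3\delta)\,x^2/2 .
\]

\emph{Proposal first.} Let $\nu\le F$ accept $q$. Splitting the last integral in \eqref{e:test} at $\delta q$ and $q/\delta$ gives
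\[
\frac{\rho_\delta(q)}{2}\,q|\nu|\le\kappa\delta\,q|\nu|+2\kappa\delta\ln\frac1\delta+\Big(1+\frac{\kappa\delta}{2}\Big)\frac{\rho_\delta(q)}{2}.
\]
Since $\rho_\delta\ge1$, we get $V_1\le\sup_qqQ(q)\le1+o(1)$ as $\delta\to0$.

\emph{Persuasion first.} Let $\varepsilon:=\delta(3+\ln(2\kappa))$, which we may assume is at most $1$. Given $\theta$, put $d:=\theta/\sqrt{\rho_\delta(\theta)+\varepsilon}$. Then $\theta/\sqrt{2\kappa}\le d\le\theta$, so $\rho_\delta(d)+3\delta\le\rho_\delta(\theta)+\varepsilon$ and $L(-d)\le\theta^2/2$. Hence type $\theta$, if revealed, accepts $\theta+d\le2\delta$. Substituting $x=2\delta\ln(\delta/\theta)$, the expected policy under full disclosure is at least
\[
\int(\theta+d)\,dF=\int_0^\kappa\frac{1+(\max\{x,1\}+\varepsilon)^{-1/2}}{2}\,dx\longrightarrow C(\kappa).
\]
As $u(a)/a\to1$ when $a\to0$, we conclude that $V\ge C(\kappa)-o(1)$.
\end{proof}

\begin{proof}[Proof of tightness in Proposition \ref{p:sym}]
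Let $u(a)=a$, fix $\varepsilon\in(0,1/10)$, and let $\kappa$ be large. Put
\[
\delta:=\varepsilon/\kappa,\qquad \beta_i:=(1+\delta)^i/\varepsilon,\qquad n_0:=\lceil1/\delta\rceil .
\]
Let $n$ be the largest integer with $B:=\beta_{n+1}\le\varepsilon^3\kappa$. For large $\kappa$ we have $n>n_0$ and $B>4$. Let $\theta_i:=\eta^i$ and $N:=\theta_{n+1}$. Below, $\eta>0$ is small, and $o(1)$ refers to $\eta\to0$ with $\varepsilon$ and $\kappa$ fixed. Define
\begin{align*}
\ell_i(x)&:=\beta_i\theta_i+\max\{x-\theta_i,\kappa(x-\theta_i)\}\qquad(1\le i\le n),\\
\ell_{n+1}(x)&:=N+\max\{x-N,\kappa(x-N)\}.
\end{align*}
Let $L$ be the symmetric loss with $L'=\min_i\ell_i$ on $\mathbb R_+$. Then $L'(0)=0$ and the slopes of $L'$ are $1$ and $\kappa$. The prior has an atom of mass $\delta/\theta_i$ at each of $\theta_1,\dots,\theta_n$. It also has nonpositive types $\theta=y-N$, where $y$ has density $y^{-2}$ on $[4N/B,N]$.

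For $j<i$ and $0\le x\le2\eta^{i-1/2}$ we have $\ell_j(x)\ge\theta_{i-1}\ge\kappa x$. For $j>i$ we have $\ell_j(x)\ge\kappa(x-\theta_{i+1})$. Hence $L'=\ell_{n+1}$ on $[0,2\eta^{n+1/2}]$, and for $i\le n$,
\begin{equation}\label{e:env}
L'(x)\ge\min\{\kappa x,\ell_i(x)\}-\kappa\theta_{i+1}\qquad(0\le x\le\eta^{i-1/2}).
\end{equation}
For $i=1$ no upper limit on $x$ is needed. In particular, $L'(\theta_i)=(\beta_i+o(1))\theta_i$.

\emph{Proposal first, large proposals.} Let $\eta^{i+1/2}\le q\le\eta^{i-1/2}$ with $i\le n$, again without an upper limit if $i=1$. With $b:=\beta_i-1$,
\[
\min\{\kappa x,\ell_i(x)\}\ge\min\{\kappa x,b\theta_i\}+\kappa(x-\theta_i)^+ .
\]
Let $b':=b(1-b/(2\kappa))$. The integral of the right side over $[0,q]$ is at least
\[
b'\min\{q,\theta_i\}^2+\frac\kappa2\big((q-\theta_i)^+\big)^2\ge\frac{q^2}{1/b'+2/\kappa},
\]
by Cauchy--Schwarz. Since $1/\varepsilon\le\beta_i\le\varepsilon^3\kappa$, \eqref{e:env} gives $L(q)\ge(1-2\varepsilon)\beta_iq^2$ for small $\eta$.

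Now let $\nu\le F$ accept $q$. On the right of \eqref{e:test}, the atoms $j<i$ contribute at most $\sum_{j<i}\delta\beta_j+o(1)=\beta_i-\beta_1+o(1)$. Atom $i$ contributes at most $\kappa\delta=\varepsilon<\beta_1$. All lower types contribute at most $\kappa\eta^{1/2}q|\nu|$. Therefore $q|\nu|\le1/(1-2\varepsilon)+o(1)$.

\emph{Proposal first, small proposals.} Let $\nu\le F$ accept $q\le\eta^{n+1/2}$. The atoms have total mass $o(1)/q$ and contribute at most $B$ to $\int g(q,\theta)\,d\nu$. All other types contribute negatively. Those with $y\le(1-\varepsilon)q$ satisfy
\[
-g(q,y-N)\ge\frac{L(N+\varepsilon q)-L(N)}{q}\ge\frac{\kappa\varepsilon^2q}{2},
\]
so their $\nu$-mass is at most $2B/(\kappa\varepsilon^2q)\le2\varepsilon/q$. Those with $y>(1-\varepsilon)q$ have mass at most $1/((1-\varepsilon)q)$. Combining the two ranges of $q$ gives $V_1\le1+4\varepsilon$ for small $\eta$.

\emph{Persuasion first.} Reveal the first $n-n_0$ atoms and propose $2\theta_i$. This yields $2\delta(n-n_0)$. Give each type $y-N$ the message and proposal $y$, and spread the last $n_0$ atoms over these messages in proportion to the density of $y$. The nonpositive types have total mass at most $B/(4N)$, and $g(y,y-N)\ge-N$. At any proposal $y\le N$, the last $n_0$ atoms supply
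\[
\sum_{j=n-n_0+1}^{n}\frac{\delta}{\theta_j}\,g(y,\theta_j)=B\big(1-(1+\delta)^{-n_0}\big)+o(1)\ge\frac B2+o(1)>\frac B4 .
\]
So every proposal $y$ is accepted, and these proposals yield $\int_{4N/B}^Ndy/y=\ln(B/4)$.

Finally, $\delta(n+1)\ge\ln(\varepsilon B)$, $\delta(n_0+1)\le2$ and $B\ge\varepsilon^3\kappa/2$. Hence
\[
V\ge2\ln(\varepsilon B)-4+\ln(B/4)\ge3\ln\kappa-K_\varepsilon,
\]
where $K_\varepsilon$ depends only on $\varepsilon$. Letting $\kappa\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
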